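\documentclass{article}
\usepackage[titletoc,title]{appendix}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cov}{cov}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Harmonic polynomials on the null cone and the codimension of minimal isometric immersions of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

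\begin{document}
\maketitle

\begin{abstract}
We study the least dimension $N(m,k)$ of a unit sphere into which a round $m$-sphere can be isometrically and minimally immersed by spherical harmonics of degree $k$, a problem of do Carmo and Wallach. Expansion along the complex null cone converts the problem into a system of bilinear differential equations. The basis theorem of differential algebra then shows that $N(m,k)\to\infty$ as $k\to\infty$ for every $m\geq 2$, and the same holds for eigenmaps. Consequently, only finitely many positive numbers occur as curvatures of minimal submanifolds of constant curvature in a given sphere. In the opposite direction, every dimension between $C_m k(\log k)^3$ and the standard one, which has order $k^{m-1}$, is the target dimension of a linearly full minimal isometric immersion. The exponent of $k$ in this bound is optimal for the version of the problem that is stable under perturbation.
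\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $S^m\subset\R^{m+1}$ be the unit sphere, $m\geq2$, and let $\cH_k$ be the space of its real spherical harmonics of degree $k\geq1$. A map $f\colon S^m\to S^N$ with components in $\cH_k$ is called an eigenmap of degree $k$. By a theorem of Takahashi \cite{Takahashi}, the minimal isometric immersions of round spheres into $S^N$ are, after rescaling the domain, exactly the homothetic eigenmaps. The domain then has curvature $m/(k(k+m-1))$. We write $E(m,k)$ for the least $N$ admitting an eigenmap of degree $k$, and $N(m,k)$ for the least $N$ admitting a homothetic one. An orthonormal basis of $\cH_k$ gives the standard immersion, so that
\[
 E(m,k)\leq N(m,k)\leq \dim\cH_k-1 .
\]
This article concerns the behaviour of these numbers for fixed $m$ and large $k$.

The question has a geometric and an algebraic side. Geometrically, one asks whether a fixed sphere $S^N$ can contain minimal submanifolds of arbitrarily small positive constant curvature. Algebraically, one asks how many squares of harmonic polynomials are needed to represent $(x_1^2+\dots+x_{m+1}^2)^k$. For the circle two squares suffice for every $k$, whereas Calabi \cite{Calabi} proved $N(2,k)=2k$.

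Do Carmo and Wallach \cite{dCW} parametrized the minimal immersions of degree $k$ by a compact convex body, showed that it has positive dimension for $m\geq3$ and $k\geq4$, and asked for the least possible target dimension. Moore \cite{Moore} proved $N(m,k)\geq2m$ for $k\geq2$. Toth \cite{Toth1999} obtained lower estimates involving further invariants of the immersion, see also \cite{Toth-book}. To our knowledge, it was not known for any $m\geq3$ whether $N(m,k)$ is unbounded in $k$. As for upper bounds, the $\mathrm{SU}(2)$-equivariant immersions of Mashimo \cite{Mashimo} and DeTurck and Ziller \cite{DZ} give $N(3,k)=O(k)$. For general $m$, the rank bound of Barvinok \cite{Barvinok} and Pataki \cite{Pataki}, applied to the convex body above, gives $O(k^{m/2})$.

We have two goals. The first is to settle the question of boundedness. We prove in Theorem \ref{thm:lower} that
\[
 \lim_{k\to\infty}E(m,k)=\lim_{k\to\infty}N(m,k)=\infty\qquad\text{for every } m\geq2 .
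\]
The second is to show that the growth is at most linear, up to logarithms, in every dimension. We prove in Theorem \ref{thm:upper} that
\[
 N(m,k)\leq C_m\,k(\log k)^3\qquad (k\geq2),
\]
and that every larger target dimension, up to the standard one, is attained by a linearly full immersion. If all forms close to $(x_1^2+\dots+x_{m+1}^2)^k$ are to be represented as well, the required number of harmonic squares is $k^{1+o(1)}$, see Theorem \ref{thm:stable}.

Several ideas are borrowed. The recurrence determining a harmonic function from its restriction to the null cone is the flat case of the construction in \cite{GJMS}, and the bilinear operators it produces are of the kind studied by Ovsienko and Redou \cite{OR}. The reduction to linear equations for a positive operator is that of \cite{dCW}. The use of a fixed point theorem to solve an exact averaging problem follows the construction of spherical designs by Bondarenko, Radchenko and Viazovska \cite{BRV}. The entropy estimates are of the type used in compressed sensing \cite{RV,Liu}, and we rely on the chaos inequality of Krahmer, Mendelson and Rauhut \cite{KMR}.

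The material is arranged as follows. In Section \ref{sec:cone} we translate the identity defining an eigenmap into differential equations on the null cone and apply the basis theorem of Ritt and Raudenbush. Section \ref{sec:rank}, which is independent of it, constructs positive operators of small rank orthogonal to a given space of traceless operators. Section \ref{sec:spheres} applies both tools to spheres and contains the main theorems, followed by examples. In Section \ref{sec:curvature} we pass to locally defined submanifolds. Appendix \ref{app} collects the facts on harmonic polynomials that we use.

We stress that we do not determine $N(m,k)$, nor its order of growth. The proof of the lower bound is not effective, so a large gap remains between the two estimates. We expect linear growth, and record this as a conjecture in Section \ref{sec:examples}.

\section{Harmonic polynomials along the null cone}
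\label{sec:cone}

\subsection{Differential polynomials}

We first recall the finiteness theorem on which this section rests. Let $A=\Q\{Y_1,\dots,Y_s\}$ be the ring of differential polynomials in finitely many indeterminates with commuting derivations $\partial_1,\dots,\partial_d$. It is the polynomial ring over $\Q$ in all the symbols $\partial^\alpha Y_j$. An ideal is differential if it is stable under the $\partial_i$. For $\Sigma\subset A$, let $\{\Sigma\}$ denote the smallest radical differential ideal containing $\Sigma$.

\begin{theorem}[Ritt--Raudenbush, see {\cite[Chapter III]{Kolchin}}]\label{thm:RR}
Every subset $\Sigma\subset A$ has a finite subset $\Sigma_0$ such that $\{\Sigma_0\}=\{\Sigma\}$.
\end{theorem}

\subsection{Expansion in powers of the quadratic form}

Let $n\geq3$ and $d=n-2$. On $\C^n$ consider $q=\sum_i x_i^2$ and $\Delta=\sum_i\partial_{x_i}^2$. In the coordinates
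\[
 t=\frac{x_1+ix_2}{\sqrt2},\qquad u=\frac{x_1-ix_2}{\sqrt2},\qquad y=(y_1,\dots,y_d)=(x_3,\dots,x_n)
\]
we have $q=2tu+\sum_i y_i^2$ and $\Delta=2\partial_t\partial_u+\Delta_y$. On the set $t\neq0$ the functions $(t,q,y)$ are coordinates as well. Hence a homogeneous polynomial $f$ of degree $l$ has a unique expansion
\begin{equation}\label{eq:expansion}
 f=\sum_{a=0}^{l}q^a g_a(t,y),
\end{equation}
where $g_a\in\C[t,t^{-1},y]$ is homogeneous of degree $l-2a$. We put $f^{[a]}(y)=g_a(1,y)$. Thus $f^{[0]}$ is the restriction of $f$ to the section $t=1$ of the null cone $q=0$. Clearly
\begin{equation}\label{eq:product}
 (fh)^{[a]}=\sum_{b=0}^a f^{[b]}h^{[a-b]} .
\end{equation}

For $a\in\N_0$ let us introduce the polynomial
\begin{equation}
 p_a(\kappa)=\prod_{b=1}^a 2b\,(n+2\kappa-2b-2)\in\Q[\kappa],
\end{equation}
with $p_0=1$. Then $p_b$ divides $p_a$ for $b\leq a$. Since $n\geq3$, we have
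\begin{equation}\label{eq:positive}
 p_a(k)>0\qquad\text{for integers } 0\leq a\leq k .
\end{equation}

\begin{lemma}\label{lem:recurrence}
Let $f$ be a homogeneous harmonic polynomial of degree $k$. Then
\[
 f^{[a]}=\frac{(-1)^a}{p_a(k)}\,\Delta_y^a f^{[0]}\qquad\text{for } 0\leq a\leq k .
\]
\end{lemma}

\begin{proof}
For a homogeneous function $g$ of degree $w$, the product rule gives
\[
 \Delta(q^ag)=q^a\Delta g+2a(n+2a-2+2w)\,q^{a-1}g .
\]
We apply this to the terms of \eqref{eq:expansion}. Here $w=k-2a$, and $\Delta g_a=\Delta_y g_a$ because $g_a$ does not depend on $u$. The coefficient of $q^{a-1}$ in $\Delta f=0$ yields
\[
 \Delta_y g_{a-1}+2a(n+2k-2a-2)\,g_a=0 .
\]
The claim follows by induction on $a$, using \eqref{eq:positive}.
\end{proof}

\subsection{Bilinear equations for sums of harmonic squares}

Fix $r\in\N$, and let $A=\Q\{\kappa,\Psi_1,\dots,\Psi_r\}$ with the derivations $\partial_1,\dots,\partial_d$. We regard the weight $\kappa$ as one of the indeterminates, so that a single sequence of equations serves for all degrees. Write $\Delta_y=\sum_i\partial_i^2$.

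\begin{definition}
For $a\in\N_0$ we define $B_a\in A$ by
\begin{equation}\label{eq:B}
 B_a=\sum_{b=0}^a\frac{p_a(\kappa)^2}{p_b(\kappa)\,p_{a-b}(\kappa)}\sum_{j=1}^r(\Delta_y^b\Psi_j)(\Delta_y^{a-b}\Psi_j).
\end{equation}
\end{definition}

The fractions in \eqref{eq:B} are polynomials in $\kappa$, and the sequence $(B_a)$ depends only on $n$ and $r$.

\begin{lemma}\label{lem:evaluation}
Let $f_1,\dots,f_r$ be complex homogeneous harmonic polynomials of degree $k$ with $\sum_j f_j^2=q^k$. Let $\varepsilon\colon A\to\C[y]$ be the homomorphism of differential rings given by $\varepsilon(\kappa)=k$ and $\varepsilon(\Psi_j)=f_j^{[0]}$. Then
\[
 \varepsilon(B_a)=0\quad\text{for } 0\leq a<k,\qquad \varepsilon(B_k)=(-1)^kp_k(k)^2\neq0 .
\]
\end{lemma}

\begin{proof}
For $a\leq k$, Lemma \ref{lem:recurrence} and \eqref{eq:product} give
\[
 \varepsilon(B_a)=(-1)^ap_a(k)^2\sum_{j=1}^r\sum_{b=0}^a f_j^{[b]}f_j^{[a-b]}=(-1)^ap_a(k)^2\,(q^k)^{[a]} .
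\]
The last factor equals $0$ for $a<k$ and $1$ for $a=k$. It remains to use \eqref{eq:positive}.
\end{proof}

\begin{theorem}\label{thm:finite}
For $n\geq3$ and $r\in\N$ there is an integer $k_0(n,r)$ with the following property. If $q^k$ is a sum of $r$ squares of complex homogeneous harmonic polynomials of degree $k$ on $\C^n$, then $k\leq k_0(n,r)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:RR} there is $k_0$ such that every $B_a$ belongs to $\{B_0,\dots,B_{k_0}\}$. Suppose that $q^k=\sum_{j=1}^r f_j^2$ with $k>k_0$, and let $\varepsilon$ be as in Lemma \ref{lem:evaluation}. Since $\C[y]$ is a domain, $\ker\varepsilon$ is a radical differential ideal. It contains $B_0,\dots,B_{k_0}$, and therefore it contains $B_k$. This contradicts $\varepsilon(B_k)\neq0$.
\end{proof}

\section{Positive operators of small rank}
\label{sec:rank}

In this section $H$ is a real Euclidean space of dimension $D\geq2$, and $L=\log(2D)$. The space $\Sym(H)$ of symmetric operators carries the scalar product $\langle S,T\rangle=\tr ST$. We denote the operator, Hilbert--Schmidt and trace norms by $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$, and the positive part of $S$ by $S_+$. For $f\in H$, the operator $f\otimes f$ sends $h$ to $\langle f,h\rangle f$.

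We fix a nonzero subspace $\cS\subset\Sym(H)$ consisting of traceless operators, with an orthonormal basis $S_1,\dots,S_M$, and set
\begin{equation}
 \sigma^2=\Big\|\sum_{i=1}^M S_i^2\Big\| .
\end{equation}
Taking the trace gives $M\leq\sigma^2D$. The letter $c$ stands for positive absolute constants, whose value may change between occurrences.

\subsection{Covering numbers and Gaussian chaos}

Let $\cov(T,|\cdot|,\epsilon)$ be the least number of balls of radius $\epsilon$ in the norm $|\cdot|$ that cover $T$. We use three results from the literature.

First, the standard Gaussian vector $G=\sum_i g_iS_i$ of $\cS$ satisfies, by \cite[Theorem 4.1.1]{Tropp},
\begin{equation}\label{eq:width}
 w:=\E\|G\|\leq\sigma\sqrt{2L}.
\end{equation}

Second, let $T\subset\cS$ be bounded and let $U$ be the Hilbert--Schmidt unit ball of $\cS$. The Sudakov inequality and its dual form \cite[Section 3.3]{LT} state that
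\begin{equation}\label{eq:sudakov}
 \log\cov(T,\|\cdot\|_2,\epsilon)\leq\frac{c}{\epsilon^2}\Big(\E\sup_{S\in T}\langle G,S\rangle\Big)^2,\qquad
 \log\cov(U,\|\cdot\|,\epsilon)\leq\frac{c\,w^2}{\epsilon^2}.
\end{equation}

Third, for a bounded set $\mathcal A$ of matrices, let $d_2(\mathcal A)$ and $d_\infty(\mathcal A)$ be the suprema of the Hilbert--Schmidt and operator norms on $\mathcal A$. Let $\gamma(\mathcal A)$ be Talagrand's $\gamma_2$-functional of $\mathcal A$ for the operator norm. We need only that it scales with the metric and obeys Dudley's bound
\begin{equation}\label{eq:dudley}
 \gamma(\mathcal A)\leq c\int_0^{d_\infty(\mathcal A)}\sqrt{\log\cov(\mathcal A,\|\cdot\|,\epsilon)}\,d\epsilon .
\end{equation}

\begin{theorem}[{\cite[Theorem 3.1]{KMR}}]\label{thm:KMR}
There are absolute constants $c_1,c_2>0$ such that, for a standard Gaussian vector $\xi$ and all $s>0$,
\[
 \mathbb P\Big(\sup_{A\in\mathcal A}\big|\,|A\xi|^2-\|A\|_2^2\,\big|\geq c_1\mathsf E+s\Big)\leq2\exp\Big(-c_2\min\Big\{\frac{s^2}{\mathsf V^2},\frac{s}{d_\infty^2}\Big\}\Big),
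\]
where $\mathsf E=\gamma(\gamma+d_2)+d_2d_\infty$ and $\mathsf V=d_\infty(\gamma+d_2)$, all quantities referring to $\mathcal A$.
\end{theorem}

\subsection{Positive parts of traceless operators}

We look for a few vectors which detect the positive part of every element of $\cS$. The first lemma is a special case of a theorem of Aleksandrov and Peller \cite{AP}; we include a direct proof.

\begin{lemma}\label{lem:holder}
For $S,S'\in\Sym(H)$ we have $\|(S_+)^{1/2}-(S'_+)^{1/2}\|\leq2\,\|S-S'\|^{1/2}$.
\end{lemma}

\begin{proof}
For real $x$, the number $(x_+)^{1/2}$ is the real part of $e^{-i\pi/4}(ix)^{1/2}$, with the principal square root. So it suffices to estimate $Z^{1/2}-Z'^{1/2}$ for $Z=iS$ and $Z'=iS'$. We use
\[
 Z^{1/2}=\frac1\pi\int_0^\infty Z(Z+s)^{-1}s^{-1/2}\,ds .
\]
Put $\delta=\|S-S'\|$. We have $\|Z(Z+s)^{-1}\|\leq1$ and $\|(Z+s)^{-1}\|\leq1/s$, and likewise for $Z'$. Hence
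\[
 Z(Z+s)^{-1}-Z'(Z'+s)^{-1}=s\,(Z+s)^{-1}(Z-Z')(Z'+s)^{-1}
\]
has norm at most $\min\{2,\delta/s\}$. Integration gives the bound $(4\sqrt2/\pi)\sqrt\delta\leq2\sqrt\delta$.
\end{proof}

Let us consider the compact sets
\begin{equation}
 \Sigma=\{S\in\cS;\ \|S\|_1=2\},\qquad \cT=\{(S_+)^{1/2};\ S\in\Sigma\}.
\end{equation}
The elements of $\Sigma$ are traceless, so their positive and negative parts both have trace one. In particular, $\|S\|\leq1$ on $\Sigma$, while $\|A\|_2=1$ and $\|A\|\leq1$ on $\cT$.

\begin{lemma}\label{lem:gamma}
We have $\gamma(\cT)\leq c\,\sigma L^{3/2}$.
\end{lemma}

\begin{proof}
Let $0<\delta\leq1$. Since $\langle G,S\rangle\leq2\|G\|$ on $\Sigma$, the first inequality in \eqref{eq:sudakov} covers $\Sigma$ by at most $\exp(cw^2/\delta)$ Hilbert--Schmidt balls in $\cS$ of radius $\sqrt\delta$. The second inequality, with $\epsilon=\sqrt\delta$, covers each of them by at most $\exp(cw^2/\delta)$ operator norm balls of radius $\delta$. Alternatively, we can compare volumes in the $M$-dimensional space $\cS$. Together these give
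\[
 \log\cov(\Sigma,\|\cdot\|,\delta)\leq\min\{cw^2/\delta,\ M\log(3/\delta)\}.
\]
By Lemma \ref{lem:holder}, a subset of $\Sigma$ of diameter at most $2\delta$ is mapped by $S\mapsto(S_+)^{1/2}$ into a ball of radius $2\sqrt{2\delta}$. Taking $\delta=\epsilon^2/8$, we get for $0<\epsilon\leq1$
\[
 \log\cov(\cT,\|\cdot\|,\epsilon)\leq\min\{cw^2/\epsilon^2,\ M\log(24/\epsilon^2)\}.
\]
In \eqref{eq:dudley} we use the second bound for $\epsilon\leq1/D$ and the first one for $\epsilon\geq1/D$. Thus
\[
 \gamma(\cT)\leq c\,\frac{\sqrt{ML}}{D}+c\,w\log D .
\]
The claim follows from $M\leq\sigma^2D$ and \eqref{eq:width}.
\end{proof}

\begin{proposition}\label{prop:detect}
There is an absolute constant $c_0$ with the following property. For every integer $r\geq c_0(1+\sigma^2)L^3$ there are $f_1,\dots,f_r\in H$, spanning a space of dimension $\min\{r,D\}$, such that
\begin{equation}\label{eq:detect}
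 \sum_{j=1}^r\langle S_+f_j,f_j\rangle\geq\frac r4\,\|S\|_1\qquad\text{for all } S\in\cS .
\end{equation}
\end{proposition}

\begin{proof}
Let $\xi=(f_1,\dots,f_r)$ be a standard Gaussian vector in $H^r$. Almost surely its components span a space of dimension $\min\{r,D\}$. We apply Theorem \ref{thm:KMR} to the set $\mathcal A$ of block diagonal operators $r^{-1/2}(A\oplus\dots\oplus A)$ with $A\in\cT$. For this set
\[
 d_2=1,\qquad d_\infty\leq r^{-1/2},\qquad \gamma=r^{-1/2}\gamma(\cT).
\]
Put $\eta=r^{-1/2}\max\{1,\gamma(\cT)\}$. By Lemma \ref{lem:gamma} we have $\eta\leq c/\sqrt{c_0}$. If $\eta\leq1$, then $\mathsf E\leq3\eta$, $\mathsf V\leq2\eta$ and $d_\infty^2\leq\eta^2$. We take $s=1/4$ and choose $c_0$ so large that $3c_1\eta\leq1/4$ and the probability in Theorem \ref{thm:KMR} is at most $1/2$. With probability at least $1/2$ we then have
\[
 \frac1r\sum_{j=1}^r\langle S_+f_j,f_j\rangle=\frac1r\sum_{j=1}^r\big|(S_+)^{1/2}f_j\big|^2\geq\frac12\qquad\text{for all } S\in\Sigma .
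\]
This is \eqref{eq:detect} on $\Sigma$, and the general case follows by homogeneity.
\end{proof}

\subsection{A fixed point argument}

We now deform these vectors into an exact solution of a system of quadratic equations. Let $\pr_\cS$ denote the orthogonal projection of $\Sym(H)$ onto $\cS$.

\begin{theorem}\label{thm:rank}
Let $r\geq c_0(1+\sigma^2)L^3$ be an integer. For every $T$ in some neighbourhood of $0$ in $\cS$, there is a positive semidefinite $C\in\Sym(H)$ of rank $\min\{r,D\}$ such that $\tr C=1$ and $\pr_\cS C=T$.
\end{theorem}

\begin{proof}
Take $f_1,\dots,f_r$ from Proposition \ref{prop:detect}, put $\Theta=\sum_j|f_j|^2$, and let $T\in\cS$ satisfy $\|T\|\leq r/(8\Theta)$. For $S\in\cS$ we define
\[
 C(S)=\sum_{j=1}^r(e^{S/2}f_j)\otimes(e^{S/2}f_j),\qquad \Phi(S)=\pr_\cS C(S)-(\tr C(S))\,T .
\]
The operator $C(S)$ is positive semidefinite. Its rank is $\min\{r,D\}$, because $e^{S/2}$ is invertible. It is therefore enough to find a zero $S$ of the continuous map $\Phi\colon\cS\to\cS$ and to put $C=C(S)/\tr C(S)$.

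Write $\tau=\langle S,T\rangle$, so that $|\tau|\leq r\|S\|_1/(8\Theta)$. Then
\[
 \langle\Phi(S),S\rangle=\sum_{j=1}^r\langle(S-\tau)e^Sf_j,f_j\rangle .
\]
For real $x$ we have $xe^x\geq x_+-1$, and hence $(x-\tau)e^{x}\geq e^\tau(x_+-|\tau|-1)$. The spectral theorem and \eqref{eq:detect} give
\[
 \langle\Phi(S),S\rangle\geq e^\tau\Big(\frac r4\|S\|_1-(|\tau|+1)\Theta\Big)\geq e^\tau\Big(\frac r8\|S\|_1-\Theta\Big).
\]
Since $\|S\|_1\geq\|S\|_2$, this is positive on the sphere $\|S\|_2=R$ whenever $R>8\Theta/r$.

Suppose that $\Phi$ has no zero in the ball $\|S\|_2\leq R$. By Brouwer's theorem, the map $S\mapsto-R\,\Phi(S)/\|\Phi(S)\|_2$ has a fixed point. This point lies on the boundary sphere and satisfies $\langle\Phi(S),S\rangle<0$, which is a contradiction.
\end{proof}

\section{Eigenmaps and minimal immersions of spheres}
\label{sec:spheres}

We now specialize the two preceding sections to spherical harmonics. After fixing conventions, we describe the linear equations satisfied by the Gram operator of a minimal immersion and compute the parameter $\sigma$ for them. The main theorems follow in Section \ref{sec:main}.

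\subsection{Geometric conventions}

Let $m\geq2$, $k\geq1$, $n=m+1$ and $\lambda=k(k+m-1)$. We identify $\cH_k$ with the space of real homogeneous harmonic polynomials of degree $k$ on $\R^n$. It is equipped with the $L^2$ scalar product of the invariant probability measure on $S^m$, and $D=\dim\cH_k$. We write $\cP_l$ for the space of real forms of degree $l$.

An eigenmap $S^m\to S^{r-1}$ of degree $k$ is a tuple $f_1,\dots,f_r\in\cH_k$ satisfying
\begin{equation}\label{eq:eigenmap}
 \sum_{j=1}^r f_j(x)^2=1\qquad\text{for } x\in S^m .
\end{equation}
By homogeneity, this is equivalent to $\sum_jf_j^2=q^k$. We call the eigenmap a minimal immersion of degree $k$ if in addition
\begin{equation}\label{eq:homothety}
 \sum_{j=1}^r df_j(v)^2=\frac\lambda m\,|v|^2\qquad\text{for } v\in TS^m .
\end{equation}
By \cite{Takahashi}, these are precisely the minimal isometric immersions of the sphere of curvature $m/\lambda$ into $S^{r-1}$. The map is linearly full if the $f_j$ are linearly independent.

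\subsection{Linear equations for the Gram operator}

For $x\in S^m$ and $v\in TS^m$, we define $e_x,e_v\in\cH_k$ by $\langle e_x,h\rangle=h(x)$ and $\langle e_v,h\rangle=dh(v)$. The group $\mathrm{SO}(n)$ is transitive on the unit tangent bundle, so $|e_x|$ and $|e_v|/|v|$ are constant. Summing the identities $\int h^2=1$ and $\int|dh|^2=\lambda$ over an orthonormal basis of $\cH_k$, we obtain
\begin{equation}\label{eq:norms}
 |e_x|^2=D,\qquad |e_v|^2=\frac{D\lambda}{m}\,|v|^2 .
\end{equation}
Let $\cR\subset\Sym(\cH_k)$ be the span of all operators $e_x\otimes e_x$ and $e_v\otimes e_v$. It contains the identity $I=\int e_x\otimes e_x\,dx$. From now on $\cS$ is the subspace of traceless elements of $\cR$, so that $\cR=\R I\oplus\cS$ orthogonally. It is nonzero, because $e_x\otimes e_x$ is not scalar.

\begin{lemma}\label{lem:gram}
Let $C\in\Sym(\cH_k)$ be positive semidefinite of rank $r$, with $\tr C=1$ and $\pr_\cS C=0$. Then there is a linearly full minimal immersion $S^m\to S^{r-1}$ of degree $k$.
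\end{lemma}

\begin{proof}
Write $C=\sum_{j=1}^rf_j\otimes f_j$ with linearly independent $f_j$. The orthogonal projection of $C$ onto $\cR$ is $I/D$. For $e=e_x$ or $e=e_v$ we therefore have
\[
 \sum_{j=1}^r\langle f_j,e\rangle^2=\langle C,e\otimes e\rangle=|e|^2/D .
\]
By \eqref{eq:norms}, these are the equations \eqref{eq:eigenmap} and \eqref{eq:homothety}.
\end{proof}

\begin{lemma}\label{lem:sigma}
For the space $\cS$ we have
\[
 \sigma^2=\frac{\dim\cS}{D}\leq\binom{m+2}{2}\frac{2^m}{m}\,k .
\]
\end{lemma}

\begin{proof}
The space $\cS$ is stable under conjugation by $\mathrm{SO}(n)$, and $\sum_iS_i^2$ does not depend on the choice of its orthonormal basis. So this symmetric operator commutes with $\mathrm{SO}(n)$. It is scalar because $\cH_k$ is irreducible, and its trace is $\dim\cS$. This proves the equality.

Consider the linear map on $\Sym(\cH_k)$ determined by
\[
 f\otimes f\longmapsto(\partial_af\,\partial_bf)_{1\leq a\leq b\leq n}\in(\cP_{2k-2})^{\binom{m+2}{2}} .
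\]
We have $df(v)^2=\sum_{a,b}v_av_b\,\partial_af\,\partial_bf$ and $k^2f(x)^2=\sum_{a,b}x_ax_b\,\partial_af\,\partial_bf$. Hence the kernel of this map is orthogonal to $\cR$, and $\dim\cR\leq\binom{m+2}{2}\dim\cP_{2k-2}$. Finally, \eqref{eq:dimension} gives
\[
 \frac{\dim\cP_{2k-2}}{D}\leq\frac{\binom{2k+m-2}{m}}{\binom{k+m-1}{m-1}}=\frac{2k-1}{m}\prod_{i=1}^{m-1}\frac{2k-1+i}{k+i}\leq\frac{2^m}{m}\,k . \qedhere
\]
\end{proof}

By \eqref{eq:dimension} we also have $D\leq2(k+1)^{m-1}$. Thus there is a constant $C_m$, depending only on $m$, such that
\begin{equation}\label{eq:threshold}
 c_0(1+\sigma^2)\big(\log(2D)\big)^3+1\leq C_m\,k(\log k)^3\qquad\text{for all } k\geq2 .
\end{equation}

\subsection{Bounds for the target dimension}
\label{sec:main}

We can now state and prove the main results. The constant $C_m$ is the one from \eqref{eq:threshold}.

\begin{theorem}\label{thm:lower}
Let $m\geq2$ and $N\in\N$. Eigenmaps $S^m\to S^N$ exist in only finitely many degrees. In particular, $E(m,k)$ and $N(m,k)$ tend to infinity with $k$.
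\end{theorem}

\begin{proof}
An eigenmap of degree $k$ into $S^N$ represents $q^k$ as a sum of $N+1$ squares of harmonic polynomials on $\C^{m+1}$. By Theorem \ref{thm:finite}, $k\leq k_0(m+1,N+1)$. An eigenmap into a smaller sphere is also an eigenmap into $S^N$. Hence $N(m,k)\geq E(m,k)>N$ for all larger $k$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $m\geq2$ and $k\geq2$. For every integer $N$ with
\[
 C_m\,k(\log k)^3\leq N\leq\dim\cH_k-1
\]
there is a linearly full minimal immersion $S^m\to S^N$ of degree $k$. Moreover,
\[
 E(m,k)\leq N(m,k)\leq C_m\,k(\log k)^3 .
\]
\end{theorem}

\begin{proof}
Let $r\geq C_mk(\log k)^3-1$ be an integer. By \eqref{eq:threshold} we may apply Theorem \ref{thm:rank} with $T=0$. Lemma \ref{lem:gram} then yields a linearly full minimal immersion of degree $k$ into the sphere of dimension $\min\{r,D\}-1$. The first claim is the case $r=N+1$, and the second is the case $r=\lfloor C_mk(\log k)^3\rfloor$.
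\end{proof}

The construction tolerates small changes of the right hand side of \eqref{eq:eigenmap}. For this stable problem the exponent of $k$ is optimal.

\begin{theorem}\label{thm:stable}
Let $m\geq2$ and $k\geq2$. Let $r(m,k)$ be the least $r$ such that every form in some neighbourhood of $q^k$ in $\cP_{2k}$ is a sum of $r$ squares of elements of $\cH_k$. Then
\[
 k/m\leq r(m,k)\leq C_m\,k(\log k)^3 .
\]
\end{theorem}

\begin{proof}
Let $\nu\colon\Sym(\cH_k)\to\cP_{2k}$ be the linear map with $\nu(f\otimes f)=f^2$. It is surjective by Appendix \ref{app}. Since $\nu(C)(x)=\langle C,e_x\otimes e_x\rangle$ on $S^m$, it factors through the projection onto $\cR$, and $\nu(I/D)=q^k$. Its restriction to $\cR$ is thus an open map.

Take $r=\lfloor C_mk(\log k)^3\rfloor$. By Theorem \ref{thm:rank}, the projections onto $\cR$ of positive semidefinite operators of rank at most $r$ include all $s(I/D+T)$ with $s>0$ and $T$ near $0$ in $\cS$. These form a neighbourhood of $I/D$ in $\cR$, and applying $\nu$ proves the upper bound.

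Conversely, suppose that the image of the polynomial map $\cH_k^r\to\cP_{2k}$, $(f_j)\mapsto\sum_jf_j^2$, has an interior point. Then $rD\geq\dim\cP_{2k}$ by Sard's theorem. Using \eqref{eq:dimension}, we get
\[
 \dim\cP_{2k}=\frac{2k+m}{m}\binom{2k+m-1}{m-1}\geq\frac{2k}{m}\binom{k+m-1}{m-1}\geq\frac{k}{m}\,D ,
\]
so $r\geq k/m$.
\end{proof}

\subsection{Examples}
\label{sec:examples}

We compare the general statements with what happens in low dimensions.

\begin{enumerate}
\item[(1)] For $m=1$, the maps $z\mapsto z^k$ are eigenmaps $S^1\to S^1$ of every degree. Accordingly $p_k(k)=0$ for $n=2$, so \eqref{eq:positive} fails at exactly the index needed in Lemma \ref{lem:evaluation}.

\item[(2)] For $m=2$ there is a single variable $y$, and the equations can be analysed directly. Put $\psi=(f_j^{[0]})_j$ and $G_{bc}=\psi^{(b)}\cdot\psi^{(c)}$, where $\psi^{(b)}$ is the $b$-th derivative. Then $G_{bc}'=G_{b+1,c}+G_{b,c+1}$.

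Suppose that $a\leq k$ and $G_{bc}=0$ for $b+c<2a$. Then $G_{bc}=(-1)^cG_{2a,0}$ for $b+c=2a$, and $\varepsilon(B_a)$ is a positive multiple of $G_{2a,0}$. If $a<k$, these entries vanish. The entries with $b+c=2a+1$ then vanish too, being both alternating and symmetric. For $a=k$ we get $G_{2k,0}\neq0$. Thus the matrix $(G_{bc})_{0\leq b,c\leq2k}$ is invertible and $r\geq2k+1$, in agreement with \cite{Calabi}.

\item[(3)] For $m=3$, identify $S^3$ with $\mathrm{SU}(2)$. The orbit map of a unit vector in the irreducible representation $\C^{k+1}$ is an eigenmap $S^3\to S^{2k+1}$ of degree $k$. Suitable orbits are minimal immersions, see \cite{Mashimo,DZ}. Here the new information is Theorem \ref{thm:lower}, together with the absence of gaps among the target dimensions between $C_3k(\log k)^3$ and $k^2+2k$.

\item[(4)] For $m=4$, the standard immersion has $\frac16(k+1)(k+2)(2k+3)$ components, and the bound of \cite{Barvinok,Pataki} is of order $k^2$. Theorem \ref{thm:upper} gives $O(k(\log k)^3)$.
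\end{enumerate}

Examples (2) and (3) and Theorem \ref{thm:stable} lead us to conjecture that, for each $m\geq2$, the ratios $E(m,k)/k$ and $N(m,k)/k$ stay between two positive constants. This remains unproved for $m\geq3$. In particular, the lower bound in Theorem \ref{thm:stable} does not apply to the single form $q^k$.

\section{Minimal submanifolds of constant curvature}
\label{sec:curvature}

Theorem \ref{thm:lower} has a purely local consequence. Locally defined minimal immersions of spheres extend globally, by a theorem of Wallach \cite{Wallach}. In dimensions at least three the following short argument suffices.

\begin{lemma}\label{lem:extension}
Let $m\geq3$ and let $U\subset S^m$ be a nonempty connected open set. Let $f\colon U\to S^N$ be a smooth map with $\Delta_{S^m}f=-\lambda f$ for some $\lambda>0$. Then $\lambda=k(k+m-1)$ for some $k\in\N$, and $f$ extends to an eigenmap of degree $k$.
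\end{lemma}

\begin{proof}
Choose $\kappa>0$ with $\kappa(\kappa+m-1)=\lambda$. The map $F(x)=|x|^\kappa f(x/|x|)$ is harmonic on the cone over $U$, and $|F|^2=|x|^{2\kappa}$. Let $\nabla^aF$ be the tensor of all derivatives of order $a$. Harmonicity gives $\Delta|\nabla^aF|^2=2|\nabla^{a+1}F|^2$, and so
\[
 |\nabla^aF|^2=2^{-a}\Delta^a|x|^{2\kappa}=|x|^{2\kappa-2a}\prod_{b=0}^{a-1}(\kappa-b)(2\kappa-2b+m-1).
\]
Suppose that $\kappa$ is not an integer. The factors with $b<\kappa$ are positive. The factor with $b=\lceil\kappa\rceil$ is negative, because $-1<\kappa-b<0$ and $m\geq3$. This is impossible, so $\kappa=k\in\N$. Then $\nabla^{k+1}F=0$, and $F$ is a homogeneous harmonic polynomial map with $|F|^2=q^k$.
\end{proof}

\begin{theorem}\label{thm:curvature}
For every $N$, only finitely many $K>0$ occur as the curvature of a minimal submanifold of $S^N$ of dimension at least two and constant sectional curvature. No completeness is assumed.
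\end{theorem}

\begin{proof}
Let $m$ be the dimension of the submanifold, so that $2\leq m\leq N$. If $m=2$, then $K=2/(k(k+1))$ with $2k\leq N$, see \cite{Bryant}.

Let $m\geq3$. After rescaling the metric by $K$, a small piece of the submanifold becomes an open subset of $S^m$. By minimality, its inclusion $f$ into $S^N$ satisfies $\Delta_{S^m}f=-(m/K)f$. Lemma \ref{lem:extension} shows that $K=m/(k(k+m-1))$, where $k$ is the degree of an eigenmap $S^m\to S^N$. Theorem \ref{thm:lower} leaves only finitely many $k$ for each $m$.
\end{proof}

Theorem \ref{thm:lower} also passes to complex and quaternionic projective spaces. The Hopf fibrations are Riemannian submersions with totally geodesic fibres, so they pull back eigenfunctions to eigenfunctions with the same eigenvalue. Hence each of these spaces admits eigenmaps into a given $S^N$ for only finitely many eigenvalues.

\begin{appendices}

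\section{Harmonic polynomials and their products}
\label{app}

We gather here the classical facts used above. Let $m\geq2$. The Fischer decomposition for the pair $(q,\Delta)$ on $\R^{m+1}$ reads
\[
 \cP_l=\bigoplus_{0\leq a\leq l/2}q^a\,\cH_{l-2a},
\]
and the summands are pairwise inequivalent irreducible representations of $\mathrm{SO}(m+1)$, see \cite[Chapter 9]{AAR} and \cite{Toth-book}. Since $\dim\cP_l=\binom{l+m}{m}$, it follows that
\[
 \dim\cH_k=\binom{k+m-1}{m-1}+\binom{k+m-2}{m-1}.
\]
In particular,
\begin{equation}\label{eq:dimension}
 \binom{k+m-1}{m-1}\leq\dim\cH_k\leq2\binom{k+m-1}{m-1}.
\end{equation}

The zonal element of $\cH_l$ is given on $S^m$ by the Gegenbauer polynomial $C_l^\alpha(x_1)$ with $\alpha=(m-1)/2>0$. By Dougall's linearization formula \cite[Section 6.8]{AAR},
\[
 (C_k^\alpha)^2=\sum_{a=0}^k\beta_a\,C_{2a}^\alpha\qquad\text{with all }\beta_a>0 .
\]
The span of the squares of elements of $\cH_k$ is therefore an invariant subspace of $\cP_{2k}$ with a nonzero projection onto every summand of the Fischer decomposition. So it is all of $\cP_{2k}$.

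\end{appendices}

\end{document}
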